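\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square$}\smallskip}

\begin{document}
\begin{center}
{\Large\bf An extremal [72,36,16] binary code is a free module
for each of its involutions: a short proof.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\sc Abstract.}
{\small
Nebe proved that a self-dual binary $[72,36,16]$ code is a free
$\F_2\langle g\rangle$-module for every automorphism $g$ of order 2.
We deduce this from a weighted count of the shadow vectors of weight
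at most 6 in length 36. The count needs only Poisson summation.
It replaces the classification and computer search in the original proof,
and the invariant theory in the later proof by Borello and Nebe.
The same count gives a proof by hand that $Z_4\times Z_2$ is not a group of
automorphisms of such a code.
}

\section{Introduction.}

A binary code $C\leq \F_2^n$ is self-dual if $C=C^{\perp}$, and doubly even
if the weight $\wt(c)$ of each $c\in C$ is divisible by 4.
Rains \cite[Theorem 5]{Rains} showed that for $n\not\equiv 22 \pmod{24}$
a self-dual code has minimum distance $d(C)\leq 4\lfloor n/24\rfloor+4$,
and that the codes meeting this bound, the extremal codes,
are doubly even when $24$ divides $n$.
It is an open question whether there is an extremal code $C$ of length 72.
Bouyuklieva \cite{Bou02} proved that an involution $g$ in the permutation group
$\Aut(C)$ of such a code has no fixed points.
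Nebe \cite[Theorem 3.1]{Nebe} then showed that $C$ is a free
$\F_2\langle g\rangle$-module, and used this to exclude the subgroups
$Z_4\times Z_2$, $Q_8$ and $Z_{10}$.
Her theorem is also an ingredient of the recent computer proof by
Baek and Kim \cite{BK} that $|\Aut(C)|\leq 2$.
(They report that Tomar has announced $\Aut(C)=1$, again by exhaustive search.)

The proof in \cite{Nebe} takes the classification of the 41 self-dual
$[36,18,8]$ codes \cite{AG} and tests their overcodes by computer.
The work closest to this note is that of Borello and Nebe \cite{BN}, who
removed the computer and treated many other lengths as well.
They reduce to a self-orthogonal code of codimension 2 in its dual and
distinguish two cases. If this code is doubly even, they apply the shadow
bound of Bachoc and Gaborit \cite{BG}. Otherwise they use the structure of the
polynomials that are anti-invariant under the MacWilliams transformation,
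together with two B\"urmann--Lagrange expansions, to show that a certain count of
shadow vectors is negative.

We keep their reduction and reach the same obstruction directly, without a
case distinction. One test function is summed over the shadow of the code and
over the shadows of its three self-dual overcodes, and
inclusion--exclusion gives the contradiction.
Shadows are taken from Conway and Sloane \cite{CS}, and the test function is
an annihilator polynomial in the sense of Delsarte \cite{Delsarte}.
The proof of the main theorem quotes only the results of Rains and
Bouyuklieva stated above, which are also the starting point of \cite{BN}.

\section{Shadows of codes of length 36.}

Let $V:=\F_2^{36}$ and let $\one\in V$ be the all-ones vector.
For $\varphi:V\to\mathbb{C}$ and $X\subseteq V$ put
$$\varphi[X]:=\sum_{v\in X}\varphi(v), \qquad
\hat\varphi(x):=\sum_{v\in V}(-1)^{v\cdot x}\varphi(v).$$
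For a code $B\leq V$ and $s\in V$, the orthogonality of characters gives
the Poisson summation formula
\begin{equation}\label{poisson}
\varphi[s+B^{\perp}]=\frac{1}{|B|}\sum_{x\in B}(-1)^{s\cdot x}\hat\varphi(x).
\end{equation}
If $B\subseteq B^{\perp}$, then $x\mapsto \wt(x)/2 \bmod 2$ is linear on $B$.
So the shadow
$$S(B):=\{s\in V\mid s\cdot x\equiv \wt(x)/2 \!\!\pmod 2
\mbox{ for all } x\in B\}$$
is a coset of $B^{\perp}$, and for this coset the sign in \eqref{poisson}
is $(-1)^{\wt(x)/2}$.

Our test function is
$$f(v):=-14,\ 8,\ -2,\ 1 \quad\mbox{ for }\quad \wt(v)=0,\ 2,\ 4,\ 6
\quad\mbox{ respectively,}$$
and $f(v):=0$ for all other weights. Note that $f(v)\leq 0$ if
4 divides $\wt(v)$. The values are chosen so that $\hat f$ has the
following zeros.

\begin{lemma}\label{test}
We have $\hat f(x)=0$ if $\wt(x)\in\{8,12,16,20,24,28\}$, and
$\hat f(0)=\hat f(\one)=7\cdot 2^{18}$.
\end{lemma}

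\bew
If $\wt(x)=w$, then $\hat f(x)=-14+8K_2-2K_4+K_6$, where $K_j$ is the
coefficient of $z^j$ in $(1-z)^w(1+z)^{36-w}=(1-z^2)^w(1+z)^{36-2w}$:
$$\begin{array}{r|rrr|c}
w & K_2 & K_4 & K_6 & \hat f(x)\\ \hline
0 & 630 & 58905 & 1947792 & 7\cdot 2^{18}\\
8 & 182 & 3353 & 5264 & 0\\
12 & 54 & -231 & -880 & 0\\
16 & -10 & 25 & 144 & 0
\end{array}$$
Since $f$ is supported on even weights, $\hat f(x+\one)=\hat f(x)$.
This gives the remaining values.
\eb

We consider the codes $B\leq V$ that satisfy
\begin{equation}\label{hyp}
\one\in B\subseteq B^{\perp}\quad\mbox{ and }\quad d(B^{\perp})\geq 8 .
\end{equation}

\begin{lemma}\label{sums}
If $B$ satisfies \eqref{hyp}, then, with $i=\sqrt{-1}$,
$$\mbox{\rm (a)}\ \ \sum_{v\in S(B)} i^{\wt(v)}=-2^{18},
\qquad\qquad
\mbox{\rm (b)}\ \ f[S(B)]=14+\frac{7\cdot 2^{20}}{|B|}.$$
In particular, if $B$ is self-dual, then all weights in $S(B)$ are
$\equiv 2\pmod 4$ and $f[S(B)]=42$.
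\end{lemma}

\bew
(a) Let $\varphi(v):=i^{\wt(v)}$. For $x$ of even weight $w$ we have
$$\hat\varphi(x)=(1+i)^{36-w}(1-i)^w=-2^{18}(-1)^{w/2}.$$
So when \eqref{poisson} is applied to $S(B)$, every summand equals $-2^{18}$.

(b) Add the formulas \eqref{poisson} for the cosets $S(B)$ and $B^{\perp}$:
$$f[S(B)]+f[B^{\perp}]=\frac{2}{|B|}\sum_{x\in B,\ 4\mid\wt(x)}\hat f(x).$$
The code $B$ has no word of weight 4, and none of weight 32 because
$\one\in B$. By Lemma \ref{test} only $x=0$ and $x=\one$ contribute, so the
right hand side is $7\cdot 2^{20}/|B|$.
Finally $f[B^{\perp}]=f(0)=-14$, since $d(B^{\perp})\geq 8$.

If $B$ is self-dual, then $|B|=|S(B)|=2^{18}$. So every term in (a) is $-1$,
and (b) gives 42.
\eb

\begin{prop}\label{selfdual}
Every code $B\leq \F_2^{36}$ that satisfies \eqref{hyp} is self-dual.
\end{prop}

\bew
Suppose that $\dim(B)<18$. All vectors of $B^{\perp}$ have even weight,
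so adjoining one of them to $B$ preserves \eqref{hyp}.
We may therefore assume that $\dim(B)=17$. For the same reason the three codes
$F_1,F_2,F_3$ strictly between $B$ and $B^{\perp}$ satisfy \eqref{hyp}.
They have dimension 18 and so are self-dual.

The $2^{19}$ vectors $v\in S(B)$ have even weight, as
$v\cdot\one\equiv 18 \pmod 2$. By Lemma \ref{sums}\,(a) one of them, say $s$,
has weight divisible by 4. By the definition of the shadow,
$\wt(s+x)\equiv\wt(s)\pmod 4$ for all $x\in B$. Hence
$$f[s+B]\leq 0 .$$

Now $S(B)=s+B^{\perp}$ consists of two cosets of $F_j$.
One of them is $S(F_j)$, whose weights are $\equiv 2\pmod 4$, so the other one
is $s+F_j$. Lemma \ref{sums}\,(b) gives
$$f[s+B^{\perp}]=70 \quad\mbox{ and }\quad f[s+F_j]=70-42=28 \qquad (j=1,2,3).$$
The three sets $s+F_j$ cover $s+B$ three times and the rest of $s+B^{\perp}$
once. So $3\cdot 28=70+2f[s+B]$, that is $f[s+B]=7$, a contradiction.
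\eb

\section{The main result.}

In this section $C\leq\F_2^{72}$ is self-dual with $d(C)=16$, hence doubly even
by \cite{Rains}, and $g\in\Aut(C)$ is an involution.
Since $g$ moves every coordinate \cite{Bou02}, we can number the coordinates
so that $g=(1,2)(3,4)\ldots(71,72)$.
For $u\in V$ and $c\in C$ put
$$\tilde u:=(u_1,u_1,u_2,u_2,\ldots,u_{36},u_{36}),\qquad
\Phi(c):=(c_1+c_2,\ldots,c_{71}+c_{72}).$$
The fixed code $C(g)$ is the kernel of $\Phi:C\to V$. It consists of the
words of $C$ of the form $\tilde u$, and we write $\pi(\tilde u):=u$.

\begin{theorem}[Nebe \cite{Nebe}]\label{main}
Let $C$ be a self-dual binary $[72,36,16]$ code and let $g\in\Aut(C)$ have
order $2$. Then $\pi(C(g))=\Phi(C)$, this code is self-dual with parameters
$[36,18,8]$, and $C$ is free of rank $18$ over $\F_2\langle g\rangle$.
\end{theorem}

\bew
Put $B:=\Phi(C)$. For $u\in V$ and $c\in C$ we have
$$\tilde u\cdot c=u\cdot\Phi(c) \quad\mbox{ and }\quad
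\widetilde{\Phi(c)}=c+g(c).$$
As $C=C^{\perp}$, the first identity gives $B^{\perp}=\pi(C(g))$, and the second
then gives $B\subseteq B^{\perp}$ (an observation from \cite{Bou00}).
Since $\wt(\tilde u)=2\wt(u)$, the nonzero weights in $B^{\perp}$ are even
and at least 8. In particular $\one\in B$, so $B$ satisfies \eqref{hyp}.
By Proposition \ref{selfdual} the code $B=B^{\perp}$ has dimension 18, and
$d(B)=8$ by the bound of Rains.

Choose $b_1,\ldots,b_{18}\in C$ whose images under $\Phi$ form a basis of $B$.
Because $\pi(C(g))=B$, the words $b_j+g(b_j)$ form a basis of
$C(g)=\ker(\Phi)$. So the 36 words $b_j,\,g(b_j)$ are an $\F_2$-basis of $C$,
which means that $b_1,\ldots,b_{18}$ is an $\F_2\langle g\rangle$-basis.
\eb

The consequences drawn in \cite{Nebe} can be obtained by hand as well.
For $Z_4\times Z_2$ the next lemma replaces an inspection of the 41 codes.
It uses the theorem of G\"unther and Nebe \cite[Theorem 5.1]{GN} that every
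automorphism of a doubly even self-dual binary code is an even permutation.

\begin{lemma}\label{four}
No automorphism of a self-dual $[36,18,8]$ code $F$ is a product of nine
disjoint $4$-cycles.
\end{lemma}

\bew
Let $h$ be such an automorphism. It preserves $S(F)$, and the vectors fixed
by $h$ have weight divisible by 4. A vector of weight 2 in $S(F)$ would be
unique, since $d(F)=8$, and hence fixed by $h$. So there is none, and by
Lemma \ref{sums} the shadow has exactly 42 vectors of weight 6.
As $4\nmid 42$, one of them, say $s$, is fixed by $h^2$.
Then $s+h(s)\in F$ is fixed by $h$, so it lies in the doubly even subcode
$F_0$ of $F$.

Since $0\notin S(F)$, the subcode $F_0$ has index 2. Choose
$u\in F\setminus F_0$; then $s\cdot u=1$ and $u+h(u)\in F_0$. The vectors
$$(x\,|\,0000)\ \ (x\in F_0),\qquad (0\,|\,1111),\qquad (s\,|\,1100),\qquad
(u\,|\,1010)$$
are pairwise orthogonal, have weights divisible by 4, and span a space of
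dimension 20. This is a doubly even self-dual code of length 40. It is
invariant under the odd permutation $h$ of the first 36 coordinates,
contradicting \cite{GN}.
\eb

\begin{cor}[\cite{Nebe}]
None of $Z_8$, $Z_4\times Z_2$, $Q_8$ is a subgroup of $\Aut(C)$.
So a Sylow $2$-subgroup of $\Aut(C)$ has order at most $4$ or is isomorphic to
$D_8$ or $Z_2\times Z_2\times Z_2$.
\end{cor}

\bew
Involutions have no fixed points, so a 2-subgroup $U\leq\Aut(C)$ acts
freely on the 72 coordinates, and $|U|$ divides 8.
If $U$ is $Z_8$ or $Z_4\times Z_2$, choose an involution $g\in U$ with
$U/\langle g\rangle\cong Z_4$. This quotient acts freely on the 36 orbits of
$g$ and preserves $\pi(C(g))$, contrary to Theorem \ref{main} and
Lemma \ref{four}.

For $U\cong Q_8$ we repeat the argument of \cite{Nebe,BN}.
By Chouinard's theorem \cite{Chouinard} an $\F_2U$-module is projective, and hence
free, if its restrictions to all elementary abelian subgroups are projective.
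The only nontrivial such subgroup of $Q_8$ has order 2. So $C$ would be free over
$\F_2U$ by Theorem \ref{main}, but $8\nmid 36$.
\eb

The last corollary needs only a congruence, which is a special case of
a result of Borello and Willems \cite[Corollary 2]{BW}.

\begin{cor}[\cite{Nebe}]
No automorphism of $C$ has order $10$.
\end{cor}

\bew
Let $\sigma\in\Aut(C)$ have order 10, and let $F:=\pi(C(\sigma^5))$, which is
self-dual by Theorem \ref{main}.
An automorphism of $C$ of order 5 fixes exactly two coordinates
\cite[Theorem 6]{CP}. So $\sigma^2$ induces an automorphism $h$ of $F$ with
seven 5-cycles and one fixed point. The eight orbits of $h$ give an
orthonormal basis of the space $W\leq V$ of $h$-fixed vectors.
If $v\in W$ is orthogonal to $F\cap W$, then
$v\cdot x=v\cdot(x+h(x)+\ldots+h^4(x))=0$ for all $x\in F$, so $v\in F$.
Thus $F\cap W$ is self-dual in $W$, and $h$ fixes exactly $2^4$ of the $2^{18}$
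words of $F$. This is impossible, since $2^{18}\not\equiv 2^4\pmod 5$.
\eb

\end{document}
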